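# The Martin Boundary of the Exit Measures of Super Brownian Motion is Universal

Claude

*Autonomous unpublished manuscript*

*Summary:*
We consider the convex set of all martingale changes of measure for the exit measures of super Brownian motion in a ball. Its extreme points form the Martin boundary that Dynkin asked to have described. We show that, in every dimension $d\ge3$, each neighbourhood of each extreme point contains a compact face that is a copy of the Poulsen simplex. Hence every metrizable Choquet simplex occurs as a face, and every Polish space is a closed subset of the Martin boundary. The main tool is a new conditioning, which acts like a single immortal particle although the exit measure does not reveal where that particle lands.

## 1. INTRODUCTION

Super Brownian motion describes a large population of tiny particles that diffuse and branch critically. Stopping each line of descent when it first leaves a domain $U$ gives the exit measure $X^U$, whose Laplace functional is governed by $\Delta u=4u^2$. This paper concerns the totality of ways in which these measures can be conditioned by their boundary behaviour.

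Let $D$ be the unit ball of $\mathbb R^d$, $d\ge3$, and let $X^k$ be the exit measure from the concentric ball $D_k$ of radius $r_k=1-2^{-k}$. Put $\mathcal F_k=\sigma(X^1,\dots,X^k)$, and let $\mathbb N=\mathbb N_0$ be the excursion measure from the origin. Let $\mathcal S$ be the convex set of probability laws $Q$ of $(X^k)$ such that, for every $k$,
$$\frac{dQ}{d\mathbb N}\Big|_{\mathcal F_k}=M_k(X^k),\qquad M_k(0)=0 .$$
We give $\mathcal S$ the topology of convergence in variation on each $\mathcal F_k$.

Salisbury and Verzani constructed two families of such laws. In [16] (SV1) finitely many immortal particles run to prescribed boundary points, and in [17] the martingale is built from solutions of $\Delta u=4u^2$. They expected such conditionings to belong to a general Martin boundary theory.

Dynkin [5, 7] formulated that theory in terms of $X$-harmonic functions, and posed the problem of describing the extreme ones. The formula $H(\mu)=P_\mu M_k(X^k)$ identifies $\mathcal S$ with the normalized $X$-harmonic functions that vanish at $0$, where, as in [15], the value $+\infty$ is allowed. So the problem is to describe $\operatorname{ext}\mathcal S$.

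Dynkin [8] obtained each extreme function as a limit of exit densities of subdomains. Salisbury and Sezer [15] described the law conditioned on $X^D=\nu$, and Sezer [18] showed that it is extreme for almost every $\nu$. The positive solutions of the equation have been classified by boundary data (Mselati [13]), and one might hope for the same here. Our main result shows that the Martin boundary is instead, near each of its points, as complicated as such a boundary can be.

The Poulsen simplex is the nontrivial metrizable Choquet simplex whose extreme points are dense [14, 11].

**Theorem 1.1.** *Let $d\ge3$. Every neighbourhood of every extreme point of $\mathcal S$ contains a compact face of $\mathcal S$ that is affinely homeomorphic to the Poulsen simplex.*

Lindenstrauss, Olsen and Sternfeld [11] proved that every metrizable Choquet simplex is a closed face of the Poulsen simplex, and that the extreme points of the latter form a copy of $\ell^2$. This gives the following.

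**Corollary 1.2.** *Every metrizable Choquet simplex is affinely homeomorphic to a face of $\mathcal S$. Every nonempty open subset of $\operatorname{ext}\mathcal S$ contains a copy of every Polish space that is closed in $\operatorname{ext}\mathcal S$. In particular, $\operatorname{ext}\mathcal S$ is nowhere $\sigma$-compact, and it is nowhere locally closed in $\mathcal S$.*

Thus no open piece of the boundary can be parametrized continuously by a $\sigma$-compact space, such as the space of pairs consisting of a closed set and a finite measure on $\partial D$.

In section 3 we condition on the exit measure and add finitely many immortal particles. The resulting laws are extreme, and two particles with nearby targets act as one.

The heart of the paper is Theorem 4.1. We reward mass that exits through a chain of small patches, and tune the reward until the linearized equation is almost critical. The chain, which we call a *wire*, is then fed by one immortal particle. The population runs along it for so long that the exit measure forgets the point of entry. Conditioning on the exit measure therefore gives an extreme law that is close to a mixture. In section 5 we iterate this, in the manner of Poulsen's construction [14].

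The a priori bounds in section 4 use the stability method of Crandall and Rabinowitz [3] and weights in the style of Agmon [1]. The loss of memory rests on the invariance of Brownian trees under re-rooting (see [10]), which we need only in the form of a symmetric Green function.

## 2. PRELIMINARIES

**2.1. Notation.** Put $\delta(x)=1-|x|$. Let $L^u=\frac12\Delta-4u$, and let $G^u$ be its potential operator in $D$. Constants $C,c$ depend only on $d$, while $C'$ may depend on other fixed data.

The variation norm is $\|\cdot\|$. It is written $\|\cdot\|_k$ when the path is observed only through $\mathcal F_k$, and $\|\cdot\|_*=\sum2^{-k}\|\cdot\|_k$. For positive measures, $\alpha_n\gtrsim\beta_n$ means $\|(\beta_n-\alpha_n)^+\|\to0$. We use Scheffé's argument in the following form:
$$\alpha_n\gtrsim\beta_n\ \text{ and }\ \limsup(\|\alpha_n\|-\|\beta_n\|)\le0\quad\Longrightarrow\quad\|\alpha_n-\beta_n\|\to0.\tag{2.1}$$

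Bold letters denote measures on the space of finite measures $\nu$ on $\partial D$, and $*$ is convolution. The same letter in ordinary type denotes the total mass. A number is identified with that multiple of the unit mass at $\nu=0$.

**2.2. Facts about the exit measures.** The following are standard; see [5, 6, 9].

We have $X^k\to X^D$ weakly. The function $w(x)=\mathbb N_x(X^D\ne0)$ is the only solution with infinite boundary values, so $X^k=0$ eventually on $\{X^D=0\}$. It satisfies $w=\frac32\delta^{-2}+O(\delta^{-1})$. For $B\subset\partial D$, the function $\mathbb N_x(X^D(B)>0)$ is at most $C\operatorname{dist}(x,B)^{-2}$, and it vanishes on $\partial D\setminus\bar B$. Boundary points are polar, since $d\ge3$.

Let $Y$ be the total occupation measure before exit from $D$. Let $\Theta=e^{-\langle X^D,f\rangle-\langle Y,q\rangle}$, where $f$ may be $+\infty$, and put $u=\mathbb N_\cdot(1-\Theta)$. By the Palm formulae, the first moments of $X^D$ and $Y$ under $\Theta\,\mathbb N_x$ are given by the Poisson and potential operators of $L^u$. A linear functional with first moment $p(x)$ has second moment $4G^u(p^2)(x)$. Power series extend these formulae to negative $f$.

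Write $G=G^w$. For closed $A\subset\partial D$, put
$$u_A=\mathbb N_\cdot(X^D(A^c)>0),\qquad \mathbf a_A(x)=\mathbb N_x(X^D\in\cdot\,,\ X^D\neq0,\ X^D(A^c)=0).$$
Then $a_A=w-u_A$, and
$$\mathbf a_A=2G(\mathbf a_A*\mathbf a_A).\tag{2.2}$$
Indeed, each Laplace transform $p$ of $\mathbf a_A$ satisfies $L^wp=-2p^2$ and $0\le p\le w$. It has no positive $L^w$-harmonic minorant, because the spherical means of such a minorant would grow like $\delta^{-3}$.

By (2.2), $\mathbf a_A$ is continuous in norm and its values are mutually equivalent. All their convolutions are absolutely continuous with respect to $\lambda_A=1+\mathbf a_A(0)$. By scaling, the same holds in each $D_k$.

Define $\mu_r$ by $\langle\mu_r,f\rangle=r^2\langle\mu,f(r\,\cdot)\rangle$. Then $(X^D)_{r_k}$ under $P_\mu$ has the law of $X^k$ under $P_{\mu_{r_k}}$. The next lemma is a form of Sezer's theorem [18], which has a short proof in the ball.

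**Lemma 2.1.** *For each bounded tail function $\xi$ of $(X^k)$ there is a function $\phi$ such that $\xi=\phi(X^D)$ $P_\mu$-a.s., for all $\mu$ with compact support in $D$.*

*Proof.* Put $H(\mu)=P_\mu\xi$. Then $H(\mu_{r_k})=P_\mu H((X^D)_{r_k})$. The left side tends to $H(\mu)$, by the norm continuity just noted. Let $\phi$ be a weak* limit point of the functions $\nu\mapsto H(\nu_{r_k})$ in $L^\infty(\lambda_{\partial D})$. Then $H(\mu)=P_\mu\phi(X^D)$, and martingale convergence gives $\xi=\lim H(X^k)=\phi(X^D)$. □

**2.3. Facts about Green functions.** Let $0\le u\le w$ be smooth, and put $\varrho=1\wedge G^u(0,\cdot)$. By Ancona [2], $L^u$ satisfies the boundary Harnack principle, and its Martin boundary is $\partial D$, with every point minimal. By Marcus [12],
$$G^u(x,y)\asymp|x-y|^{2-d}\varrho(x)\varrho(y)\varrho(m_{xy})^{-2}.\tag{2.3}$$
Here $m_{xy}$ is a point at depth comparable to $\hat r=|x-y|\vee\delta(x)\vee\delta(y)$ and within $C\hat r$ of $x$. The constants in both results depend only on $d$.

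Put $[q]=\sum_j\sup\{\delta^2q:2^{-j-1}<\delta\le2^{-j}\}$.

**Lemma 2.2.** *If $q\ge0$ and $s\ge0$ is $L^u$-superharmonic, then $G^u(qs)\le C[q]\,s$.*

*Proof.* It suffices to take $s=G^u(\cdot,z)$. Carleson's estimate and the subharmonicity of $\varrho$ near $\partial D$ give $\varrho(y)\le C\varrho(m_{yz})\delta(y)/\hat r$. If $|x-z|\le2|x-y|$, then also $\varrho(m_{xz})\le C\varrho(m_{xy})$, so
$$\frac{G^u(x,y)G^u(y,z)}{G^u(x,z)}\le C|y-z|^{2-d}\Big(\frac{\delta(y)}{\delta(y)+|y-z|}\Big)^2 .$$
Otherwise the same bound holds with $x$ and $z$ exchanged. Its integral over the $j$th layer is at most $C4^{-j}$. □

**Lemma 2.3.** *Let $z\in\partial D$ and $R\le1$. Suppose that $0\le p\le1$ and $L^wp\ge-MR^{-2}p$ in $D\cap B(z,R)$, and that $p$ vanishes on $\partial D\cap B(z,R)$. Then $p\le C_M(\delta/R)^4$ in $B(z,R/2)$.*

*Proof.* Let $z'\in\partial D$. Since $8w=12\delta^{-2}+O(\delta^{-1})$, the function
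$$(\delta/R)^4-(\delta/R)^{9/2}+(|x-z'|/R)^6$$
is a supersolution in $D\cap B(z',c_MR)$. Compare $p$ with a multiple of it, and evaluate on the normal at $z'$. □

Fix a closed $A\ne\partial D$. Write $\mathbf a=\mathbf a_A$ and $G^A=G^{u_A}$, and let $\varrho$ refer to $u_A$. The radial equation gives $G(0,\cdot)\asymp\delta^4$ near $\partial D$. So by Lemma 2.3 and (2.3), on compact subsets of $\bar D\setminus A$,
$$a\le C'\delta^4,\qquad \varrho\asymp\delta^4,\qquad G^A(x,y)\asymp|x-y|^{2-d}\delta(x)^4\delta(y)^4\hat r^{-8}.\tag{2.4}$$

For $z\in\partial D\setminus A$, put
$$\kappa_z=\lim_{y\to z}\frac{G(\cdot,y)}{G(0,y)},\qquad K_z=\sum_{n\ge0}(4Ga)^n\kappa_z=\kappa_z+4G^A(a\kappa_z).$$
By Lemma 2.2, the integral of $\delta^8G^A(\cdot,y)/G(0,y)$ over $B(z,\eta)$ is $O(\eta^4)$, uniformly for $y$ near $z$. We may therefore pass to the limit in $G^A=G+4G^AaG$, and get $G^A(\cdot,y)/G(0,y)\to K_z$. Thus $K_z$ is a Martin kernel of $L^{u_A}$, and $K_z\le C'\varrho$ away from $z$.

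For the same reason, if $F\ge0$, $\int\varrho F<\infty$, and $F\le C'\delta^8$ near $z$, then
$$\lim_{y\to z}\frac{G^AF(y)}{G(0,y)}=\int FK_z=\lim_{z'\to z}\int FK_{z'}.\tag{2.5}$$

**2.4. Facts about $\mathcal S$.** If $Q'\le C'Q$ in $\mathcal S$, then $dQ'/dQ$ is tail measurable. The extreme points are the laws with trivial tail, and distinct ones are mutually singular. There is a single tail measurable kernel, with values in $\operatorname{ext}\mathcal S$, that gives the conditional law given the tail for every $Q\in\mathcal S$ (Dynkin [4]).

**Lemma 2.4.** *(a) Let $F$ be the convex hull of finitely many extreme points, and let $\epsilon>0$. There is an $\eta>0$ such that, for $Q',Q''\in\mathcal S$, if $\frac12(Q'+Q'')$ is within $\eta$ of $F$, then $Q'$ is within $\epsilon$ of $F$.*

*(b) An extreme point in the closed convex hull of a set $\mathcal R\subset\mathcal S$ lies in the closure of $\mathcal R$.*

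*Proof.* By absolute continuity, $M_k(\mu)=Q(p(\mu,X^{k+1}))$ for a kernel $p\ge0$ that does not depend on $Q$. Suppose $Q_n(\Phi)\to Q(\Phi)$ for every $k$ and every bounded $\mathcal F_k$-measurable $\Phi$. Truncating $p$ and using (2.1), we get $\|Q_n-Q\|_*\to0$. The same argument applies to random $Q_n$ and convergence in probability.

Now suppose $Q_n'\le C'Q_n$ and $Q_n\to Q\in F$. By uniform integrability and the last paragraph, a subsequence of $Q'_n$ converges to some $Q'\le C'Q$. Then $Q'\in F$. This proves (a).

For (b), take random $Q_n\in\mathcal R$ whose means tend to the extreme point $e$. Their conditional means, given any events of probability bounded below, also tend to $e$. Hence $Q_n(\Phi)\to e(\Phi)$ in probability, and so $Q_n\to e$ in probability. □

## 3. The martingale $\mathbf M_k^{A,Z}$

Let $Z\subset\partial D\setminus A$ be finite and nonempty. Put
$$\mathbf G^A=\sum_{n\ge0}(4G\,\mathbf a*)^nG,\qquad \mathbf K_z=\sum_{n\ge0}(4G\,\mathbf a*)^n\kappa_z .$$
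The kernel $\mathbf G^A$ is symmetric. Taking Laplace transforms in the Palm formula shows that
$$\mathbf G^Aq(x)=\mathbb N_x(\langle Y,q\rangle;\ X^D\in\cdot\,,\ X^D(A^c)=0).\tag{3.1}$$
Define $\mathbf V^{\{z\}}=\mathbf K_z$ and
$$\mathbf V^S=2\sum_{\emptyset\ne S'\subsetneq S}\mathbf G^A(\mathbf V^{S'}*\mathbf V^{S\setminus S'}).$$
Summing over the partitions $\{S_1,\dots,S_l\}$ of $Z$, set
$$\mathbf M_k^{A,Z}=e^{-\langle X^k,w\rangle}\exp^*\langle X^k,\mathbf a\rangle*\sum\langle X^k,\mathbf V^{S_1}\rangle*\dots*\langle X^k,\mathbf V^{S_l}\rangle.\tag{3.2}$$

For the total masses we also allow the index $0$, with $V^{\{0\}}=K_0=G^A(0,\cdot)$. Put $K_S=\sum_{z\in S}K_z$. For disjoint sets we have $K_SK_{S'}\le C'\varrho K_{S\cup S'}$, so Lemma 2.2 gives $V^S\le C'K_S$.

Each Laplace transform of (3.2) is one of the martingales in Theorem 3.1 of SV1. Therefore
$$\mathbf Q^{A,Z}(\Phi;d\nu)=\mathbb N\big(\Phi\,\mathbf M_k^{A,Z}(d\nu)\big),\qquad \Phi\in\mathcal F_k,$$
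defines a finite measure on pairs (path, $\nu$). Its $\nu$-marginal $\mathbf V^Z(0)$ is equivalent to $\lambda_A$. Let $e(\nu,Z)\in\mathcal S$ be the conditional law of the path given $\nu$.

Theorem 4.2 and section 7 of SV1 represent $\mathbf Q^{A,Z}$ by a finite backbone. Its terminal branches are $K_z$-transforms of the $L^{u_A}$-diffusion, one for each $z\in Z$. Excursions immigrate along the backbone at rate $4\mathbb N_y(\,\cdot\,;X^D(A^c)=0)$. The variable $\nu$ is the sum of their exit measures from $D$, since weighting by $e^{-\langle\nu,f\rangle}$ turns this picture into the one for the corresponding Laplace transform.

**Lemma 3.1.** *For $\lambda_A$-a.e. $\nu$, the law $e(\nu,Z)$ is extreme.*

*Proof.* It is enough to show that every bounded tail function $\xi$ is a.s. a function of $\nu$.

Write $X^k=X'^k+X''^k$, where $X'$ comes from the immigrants with $X^D\neq0$. These arrive at rate $4a$. There are finitely many of them, because $G^A(aK_z)<\infty$. Let $E_j$ be the event that all these arrivals, and all branchings, occur before the lines of the backbone leave $D_j$. The events $E_j$ increase to a set of full measure.

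Condition on $E_j$ and on the backbone stopped at $\partial D_j$. Its continuation then consists of independent $\kappa_z$-transforms of the $L^w$-diffusion, because $\kappa_z$ is the greatest $L^w$-harmonic minorant of $K_z$. This continuation, together with its immigrants, is independent of $X'$.

The immigrants of $X''$ born in any given compact set affect only finitely many $k$. By Kolmogorov's zero-one law and the minimality of the $\kappa_z$, the tail of $X''$ is trivial, with probabilities that do not depend on the starting points. Hence $\xi=\xi'(X')$ a.s., for one fixed tail function $\xi'$.

Under the same conditioning, the tail of $X'$ is distributed as under $P_\mu$, where $\mu$ is four times the occupation measure of the stopped backbone, conditioned on $X^D(A^c)=0$. That event has positive probability, so Lemma 2.1 gives $\xi'(X')=\phi(\nu)$. □

**Lemma 3.2.** *If $z_0,z,z'$ are distinct, then $e(\nu,\{z_0,z\})\ne e(\nu,\{z_0,z'\})$ for a.e. $\nu$.*

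*Proof.* Otherwise there are bounded, nontrivial $\phi,\phi'\ge0$ whose integrals against the two martingales (3.2) agree. Taking $P_\mu$-expectations, the same is true with $X^k$ replaced by a point mass of size $t$ at any $y\in D$. Multiply by $e^{tw(y)}$ and compare the coefficients of $t^2$. As $y\to z$, the first is at least
$$\kappa_z(y)\int\phi\,d\mathbf K_{z_0}(y)\ge\kappa_z(y)\delta(y)^4/C',$$
while the second is $O(\delta(y)^8)$. But $\kappa_z/\delta^4\to\infty$. □

For a positive measure-valued function $\mathbf h$ on $D$, define $\mathbf Q^{A,Z}[\mathbf h]$ on each $\mathcal F_k$ by adding to $Z$ one more index, whose $\mathbf V$ is $\mathbf h$. This is linear and monotone in $\mathbf h$.

Let $m$ be a finite measure with compact support in $\partial D\setminus(A\cup Z)$, and put $\mathbf K_m=\int\mathbf K_z\,m(dz)$. Then $\mathbf Q^{A,Z}[\mathbf K_m]=\int\mathbf Q^{A,Z\cup\{z\}}m(dz)$. Each $V^S$ is a sum over binary trees. Cutting a tree at the vertex where the new index is attached gives
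$$\|\mathbf Q^{A,Z}[\mathbf K_m]\|=\int q_ZK_m,\qquad q_Z=2\sum_{\emptyset\ne S\subsetneq Z\cup\{0\}}V^SV^{(Z\cup\{0\})\setminus S}.\tag{3.3}$$
If the $\lambda_n$ are probability measures, dominated convergence shows that
$$\mathbf h_n(x)\gtrsim\mathbf K_m(x)*\lambda_n\ \ \forall x\quad\Longrightarrow\quad\mathbf Q^{A,Z}[\mathbf h_n]\gtrsim\mathbf Q^{A,Z}[\mathbf K_m]*\lambda_n\ \text{ on each }\mathcal F_k.\tag{3.4}$$

**Lemma 3.3.** *(a) The measure $\mathbf Q^{A,Z\cup\{z\}}$ is $\|\cdot\|_*$-continuous in $z\notin A\cup Z$.*

*(b) Let $Z$ be empty or a singleton, and let $z\notin A\cup Z$. Put $c(z,z')=4G(\kappa_z\kappa_{z'})(0)$. As $z'\to z$, we have $c(z,z')\to\infty$ and*
$$c(z,z')^{-1}\mathbf Q^{A,Z\cup\{z,z'\}}\to\mathbf Q^{A,Z\cup\{z\}}.$$

*Proof.* (a) Fatou's lemma gives $\mathbf K_{z'}\gtrsim\mathbf K_z$. Now apply (3.4), (3.3), (2.5) and (2.1).

(b) We have $\kappa_z\asymp\delta^4|\cdot-z|^{-d-6}$, so $c(z,z')\to\infty$ by Fatou's lemma. The part of its defining integral outside any neighbourhood of $z$ stays bounded. Hence
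$$\mathbf V^{\{z,z'\}}/c\ \ge\ 4\mathbf G^A(\kappa_z\kappa_{z'})/c\ \gtrsim\ \mathbf K_z,$$
and (3.4) gives the required lower bound.

The total mass is $4\int V^{Z\cup\{0\}}K_zK_{z'}$, together with
$$4\int K_0\big(K_zV^{\{z_0,z'\}}+K_{z'}V^{\{z_0,z\}}\big)$$
when $Z=\{z_0\}$. Split the potentials $K_{z'}-\kappa_{z'}$ and $V^{\{z_0,z'\}}$ according to whether their source lies near $z$. By Lemma 2.2 and (2.4), both are at most $\epsilon K_{z'}+C'_\epsilon\delta^4$ near $z$, uniformly for $z'$ near or equal to $z$. So the total mass is
$$4\int V^{Z\cup\{0\}}\kappa_z\kappa_{z'}+o(c).$$
By section 2.3, $V^{Z\cup\{0\}}(y)/G(0,y)\to V^{Z\cup\{z\}}(0)$ as $y\to z$. Now use (2.1). □

## 4. The martingale of a wire

Let $SO(d-2)$ act on the last $d-2$ coordinates. The action is trivial when $d=3$. Put
$$\Pi=\{(x_1,x_2,x_3,0,\dots,0)\in\partial D:\ x_3>0\}.$$
Let $A$ be closed and invariant, and let $\gamma$ be a smooth compact simple arc in $\Pi\setminus A$. Let $\Sigma$ be the orbit of $\gamma$, and $\sigma$ the normalized surface measure of $\Sigma$.

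**Theorem 4.1.** *There is a constant $C_0$, depending only on $d$, for which one can find*

- *a measure $m$ with $\sigma\le m\le C_0\sigma$;*
- *sets $\Gamma_n$, each the orbit of finitely many disjoint closed discs in $\Pi\setminus A$ centred on $\gamma$, with radii tending to $0$;*
- *functions $\phi_n\ge0$ of $\nu|_{\Gamma_n}$, and probability measures $\lambda_n\ll\mathbf a_{\Gamma_n}(0)$;*

*such that, for every finite nonempty $Z\subset\partial D\setminus(A\cup\Sigma)$,*
$$\big\|\phi_n\mathbf Q^{A\cup\Gamma_n,Z}-\mathbf Q^{A,Z}[\mathbf K_m]*\lambda_n\big\|_*\to0 .$$

*Remark.* Since $A$ and $\Gamma_n$ are disjoint, the last convolution is a product measure. So the wire acts as one more immortal particle, with landing measure $m$, while $\nu|_{\Gamma_n}$ becomes independent of everything else.

The proof occupies the rest of this section. We let a radius $r$ tend to $0$, and all estimates are asserted for $r$ small in terms of the fixed data.

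Put $\rho=\operatorname{dist}(\cdot,\Sigma)$. Invariant functions are functions of three variables. Choose $\rho_*$ so small that $4u_A\ge5.9\,\delta^{-2}$ on $\{\rho\le4\rho_*\}$, and that on this scale $\gamma$ is nearly straight and the volume of the orbits is nearly constant. On such scales, invariant functions obey three-dimensional elliptic estimates with constants $C$. In Lemmas 4.2–4.4, balls and volumes refer to the orbit space.

Place points $z_i$ along the whole of $\gamma$, at spacings between $Jr$ and $2Jr$. The constant $J\ge4$ is chosen below. Let $\Gamma$ be the orbit of the closed discs of radius $r$ about these points, and put $x_i=(1-r)z_i$. Let $b_i$ be an invariant continuous function on $\partial D$, with values in $[0,1]$, equal to $1$ on $B(z_i,r/4)$ and to $0$ off $B(z_i,r/2)$.

For $f=\sum t_ib_i$ with $t_i\ge0$, put
$$\tilde{\mathbb N}_x=e^{\langle X^D,f\rangle}1_{\{\operatorname{supp}X^D\subset A\cup\Gamma\}}\mathbb N_x,\qquad u=w-\tilde{\mathbb N}_\cdot(X^D\ne0),\qquad v=u_A-u\ge0 .$$
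With $u_1=u_{A\cup\Gamma}$, the function $g=u_1-u$ is the minimal nonnegative solution of $L^{u_1}g=-2g^2$ with boundary values $f$. When it is finite, $\Delta u=4u^2$.

Call $f$ *regular* if $g$ is bounded and the form
$$\mathcal E(p)=\int\tfrac12|\nabla p|^2+4up^2$$
is positive definite. We use the usual continuation argument [3]. The regular $f$ form a relatively open set that contains $0$ and is stable under decreasing $f$. On this set $g$ depends continuously on $f$, in the supremum norm. If a ray leaves the set while $g$ stays bounded, then $\mathcal E$ degenerates there, by the implicit function theorem.

**Lemma 4.2.** *Let $f$ be regular. Then $t_i\le Cr^{-2}$. If $\rho(x),R\le2\rho_*$ and $f\le MR^{-2}$ on $B(x,R)$, then $g(x)\le C_MR^{-2}$.*

*Proof.* We have $u_1\le Cr^{-2}$ on $B(z_i,3r/4)\cup\{\delta\ge r/8\}$. Hence $g\ge ct_i$ on $B(x_i,r/2)$. Testing $\mathcal E$ with a bump function on that ball bounds $t_i$.

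For the second claim, rescale so that $R=1$. Put $M'=M+1$ and $p=(g-M')^+$, and let $\eta$ be a cutoff for the ball. Testing the equation with $p\eta^2$, and using $\mathcal E(p\eta)\ge0$, gives
$$8\int gp^2\eta^2\le\int|\nabla(p\eta)|^2+8u_1gp\eta^2=\int p^2|\nabla\eta|^2+4g^2p\eta^2 .$$
That is, $4\int p(p^2-M'^2)\eta^2\le\int p^2|\nabla\eta|^2$. If $\eta$ is the cube of a smooth cutoff, Young's inequality bounds $p$ locally in $L^3$. Since $-\Delta p\le8p^2+C_M$ and $3>3/2$, the local estimate for subsolutions bounds $p(x)$. □

**Lemma 4.3.** *There is a $\rho_1>0$ such that, for regular $f$,*
$$\delta^2v\le C(r/\rho)^{1/10}(\delta/\rho)^6\quad\text{on }\{16r\le\rho\le\rho_1\},$$
*and $v=o(1)$ uniformly on $\{\rho\ge\rho_1\}$. The constant $C$ does not depend on $J$.*

*Proof.* We have $v\le\mathbb N_\cdot(X^D(\Gamma)>0)+g$. So $v$ vanishes on $\partial D\setminus\Gamma$, and $v\le C\rho^{-2}$ for $2r\le\rho\le2\rho_*$.

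Let $\eta$ be Lipschitz and vanish on $\{\rho\le2r\}$. Test the equation $\Delta v=4(u_A+u)v$ with $(v-\epsilon)^+\eta^2$, subtract $\mathcal E((v-\epsilon)^+\eta)\ge0$, and let $\epsilon\to0$. This gives
$$\int4u_Av^2\eta^2\le\int v^2|\nabla\eta|^2.\tag{4.1}$$

Fix $x$ with $8r\le R=\rho(x)\le2\rho_1$. Take $\eta=\eta_0\eta_1$, where $\eta_0$ rises linearly from $0$ at $\rho=2r$ to $1$ at $\rho=3r$, and
$$\eta_1(y)=(\rho(y)\wedge R)^{2.1}\,\frac{R}{10R+(|y-x|\wedge\rho_*)} .$$
Then $|\nabla\log\eta_1|\le2.2/\delta$, and this gradient vanishes off $\{\rho\le2\rho_*\}$. Since $2.2^2<5.9$, the corresponding term in (4.1) is absorbed on the left. If $\rho_1$ is small, the remaining term is at most $Cr^{-6}\cdot r^{4.2}\cdot r^2R$. Thus
$$R^{2.2}\int_{B(x,R/2)}v^2\le Cr^{0.2}R .$$
On this ball $\Delta v\ge-CR^{-2}v$, so $v(x)\le CR^{-2}(r/R)^{1/10}$. Lemma 2.3 now gives the first claim.

On $\{\rho\ge\rho_1\}$ we have $\Delta v\ge-4v^2$. If $v$ is below a small absolute constant there, the maximum principle gives $v\le2\sup_{\rho=\rho_1}v=o(1)$. That conclusion holds for $f=0$, when $v$ is subharmonic. By continuity it holds along the whole segment from $0$ to $f$. □

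Consequently
$$[v1_{\{\rho>jr\}}]\le Cj^{-1/10}+o(1),\qquad u\ge-C_1r^{-2},\tag{4.2}$$
with $C_1$ depending only on $d$. Fix $R_0$, also depending only on $d$, so large that

- $R_0^2\ge25C_1$;
- $u\ge-o(1)$ on $\{\rho\ge R_0r\}$;
- $4G^A(v1_{\{\rho>R_0r\}}s)\le s/2$ for every $L^{u_A}$-superharmonic $s\ge0$.

The last condition can be met by Lemma 2.2.

Put $T_j=\{\rho<jr,\ \delta>r/j\}$ for $j\ge R_0$, and $T=T_{R_0}$. Let $\theta>0$ and $\psi>0$ be the principal eigenvalue and eigenfunction of
$$-L^u\psi=\theta1_T\psi .$$
Finally, put
$$\Phi=r^{-2}G^A1_T,\qquad \Psi=\Phi+1_{\{\rho\le C'r\}},$$
where the constant in $\Psi$ may grow from line to line. Since $G^A\le G^0$, we have $\Phi\le C$. By (2.3) and (2.4),
$$\Phi\le C'r^4\varrho\,(r+\rho)^{-8},\qquad \Phi(0)\asymp r^4,\qquad \int\Psi^3\asymp|T|\asymp r^2.\tag{4.3}$$

**Lemma 4.4.** *For a suitable $J$, depending only on $d$, there is a regular $f$ with $\theta=1/\log(1/r)$ for which $\psi$ can be normalized so that*
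$$c\Phi\le\psi\le C\ \text{ on }D,\qquad \psi\le C\Phi\ \text{ on }\{\rho\ge R_0r\}.$$

*Proof.* At $f=0$ we have $\theta\ge cr^{-2}$. By the preceding bounds, $\theta$ decreases strictly to $0$ along each ray. So each probability vector $\tau$ has a unique multiple $(t_i)$ with $\theta=1/\log(1/r)$, and the corresponding $\psi$ depends continuously on $\tau$. Normalize for now by $\sup\psi=1$.

If $\Delta\psi\ge-CR^{-2}\psi$ on $D\cap B(y,R)$, then $\psi(y)\le C\delta(y)/R$. By the maximum principle, there is a $y$ with $\rho(y)\le R_0r$ and $\psi(y)\ge\frac12$. Lemma 4.2 now shows that $\delta(y)\ge cr$, and that $y$ is within $Cr$ of the support of $f$. Harnack's inequality gives $\max_i\psi(x_i)\ge c$, with $c$ independent of $J$.

On the other hand, if $t_i=0$, then Lemma 4.2 at scale $Jr$ gives $\psi(x_i)\le C/J$. Fix $J$ large. Then every $\tau$ belongs to the closed set $\{\tau:\psi(x_i)=\max_l\psi(x_l)\}$ for some $i$ with $\tau_i>0$. By the Knaster–Kuratowski–Mazurkiewicz lemma, these sets have a common point. For that $\tau$ all the $\psi(x_i)$ are equal, so $\psi\ge c$ on $T$.

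Since $\psi$ is $L^{u_A}$-superharmonic, the domination principle gives $\psi\ge c\Phi$. On $\{\rho=R_0r\}$, Lemma 2.3 gives $\psi\le C(\delta/r)^4\le C\Phi$. Outside that surface, therefore,
$$\psi\le C\Phi+4G^A(v1_{\{\rho>R_0r\}}\psi)\le C\Phi+\psi/2.\qquad\square$$

Fix this $f$. With $b=\sum b_i$, put
$$\phi(\nu)=\langle\nu,b\rangle e^{\langle\nu,f\rangle},\qquad\mathbf h=\phi\,\mathbf a_{A\cup\Gamma}.$$
The total mass $h$ solves $L^uh=0$ with boundary values $b$. Let $I=\theta\int_T\psi^2\asymp\theta r^2$. For an $L^{u_A}$-superharmonic $s\ge0$, put $s^u=\sum_n(4G^Av)^ns$. In particular $G^uF=(G^AF)^u$.

**Lemma 4.5.** *(a) If $|q|\le1_{T_j}$, then $G^uq=\big(I^{-1}\int q\psi+O(1)\big)\psi$.*

*(b) We have $h=\alpha(\psi+O(\theta\Psi))$ for a number $\alpha\asymp\theta^{-1}r^{-2}$. Also $G^u1_{\{\rho\le jr\}}\le C'\theta^{-1}\Psi$.*

*(c) If $s\le\beta\delta^4$ on $\{\rho\le R_0r\}$, then $s^u\le2s+C'\beta r^2\theta^{-1}\Psi$. If $s$ is fixed and is $O(\delta^4)$ near $\Sigma$, then $s^u\to s$ pointwise.*

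*Proof.* (a) We may take $q\ge0$. Put $F=G^uq/\psi$. By the symmetry of $G^u$,
$$\theta\int_T\psi^2F=\int q\psi .$$
So a median $F_0$ of $F$ on $T$ is at most $C'/\theta$.

Let $p$ be either $(F-M)^+$ with $M\ge F_0$, or $(M-F)^+$ with $0\le M\le F_0$. Testing the equation for $G^uq-M\psi$ with $p\psi$ gives
$$\tfrac12\int\psi^2|\nabla p|^2\le\mathcal E(p\psi)\le C'\int_{T_j}p .$$
We have $\psi\asymp1$ on $T_j$, and $p$ vanishes on half of $T$. The Sobolev–Poincaré inequality on $T_j$, with normalized volume, is uniform in $r$, as one sees by stretching the two thin directions. Stampacchia's iteration therefore gives $|F-F_0|\le C'$ on $T_j$. The maximum principle extends this bound to $D$, and the first display identifies $F_0$ up to $O(1)$.

(b) Put $u'=u+C_1r^{-2}1_T$. Choose a concave increasing function $\omega:[0,\infty)\to[0,1]$ that is eventually constant, with $\omega''\le-25C_1$ on $[0,1/R_0]$ and $\omega''\le-1/C'$ on $[0,j]$. Then $\bar s=2-|x|^2+\omega(\delta/r)$ lies in $[1,3]$, and
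$$L^{u'}\bar s\le-r^{-2}1_{\{\delta\le jr\}}/C'.$$

Let $h'$ solve $L^{u'}h'=0$ with boundary values $b$. Comparison with $\bar s$ bounds both $h'$ and $r^{-2}G^{u'}1_{\{\rho\le jr\}}$ by $C'$. Lemma 2.3 on $\{\rho=2jr\}$, followed by comparison with $\psi$ outside that surface, improves both bounds to $C'\Psi$. Also $h'\ge1/C'$ on $T$. Now apply (a) to the identities
$$h=h'+4C_1r^{-2}G^u(1_Th'),\qquad G^u=G^{u'}+4C_1r^{-2}G^u1_TG^{u'}.$$

(c) Write $v=v'+v''$, where $v'=v1_{\{\rho\le R_0r\}}\le C\delta^{-2}$. By the choice of $R_0$, the sum $s''=\sum(4G^Av'')^ns$ is at most $2s$. We have $s^u=s''+4G^u(v's'')$ and $v's''\le C\beta r^2$, so (b) gives the bound. For fixed $s$, dominated convergence gives $s''-s\le8G^A(v''s)\to0$. □

By section 2.3, $\Phi/\Phi(0)\to K_\sigma/K_\sigma(0)$. Along a subsequence, $h/h(0)$ converges locally uniformly to an $L^{u_A}$-harmonic function. By Lemmas 4.4 and 4.5(b), this limit is comparable to $K_\sigma/K_\sigma(0)$, with constants depending only on $d$. Hence
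$$h/h(0)\to K_m,\qquad h/h(0)\le C'r^{-4}\Psi,\qquad h(0)\asymp\alpha r^4,\tag{4.4}$$
where some multiple of $m$ lies between $\sigma$ and $C_0\sigma$.

From now on, $\varepsilon$ stands for a quantity $r^2\theta^{-C'}$, whose exponent may grow from line to line.

**Lemma 4.6.** $\|\phi\,\mathbf Q^{A\cup\Gamma,Z}\|/h(0)\to\int q_ZK_m$.

*Proof.* The weight $e^{\langle\nu,f\rangle}$ is multiplicative under convolution, and $\langle\nu,b\rangle$ is additive. So the mass in question is $\int q^u_Zh$. Here $q_Z^u$ is formed as in (3.3), from functions $V^S_u$ built with $G^u$ and $K_z^u$ in place of $G^A$ and $K_z$.

We claim that $V^S_u\le C'K_S+\varepsilon\Psi$ and that $V_u^S\to V^S$ pointwise. For singletons this is Lemma 4.5(c). If the claim holds for disjoint $S$ and $S'$, then
$$V_u^SV_u^{S'}\le C'\varrho K_{S\cup S'}+\varepsilon^2\Psi^2.\tag{4.5}$$
The first term is handled by Lemma 2.2, Lemma 4.5(c) and dominated convergence. For the second, apply Lemma 4.5(b), and also (c) with $s=\Phi$ and $\beta=C'r^{-4}$. Since $G^A\Phi\le C\Phi$, these give $G^u\Psi\le C'r^{-2}\theta^{-1}\Psi$. So the second term contributes at most $\varepsilon\Psi$, and the claim follows by induction.

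Finally, integrate (4.5) against $h/h(0)$. By (4.3) and (4.4), dominated convergence applies to the first term. The second is $O(\varepsilon^2r^{-2})$, which tends to $0$. □

The next lemma says that the exit measure forgets where along the wire the population started.

**Lemma 4.7.** *There are probability measures $\lambda\ll\mathbf a_\Gamma(0)$ such that, for each fixed $j$ and uniformly over $|q|\le1_{T_j}$,*
$$\Big\|\int q\mathbf h-\Big(\int qh\Big)\lambda\Big\|=o(\alpha r^2).$$

*Proof.* Put $\mathbb P=\int_{T_j}\tilde{\mathbb N}_y\,dy$ and $W=Y(T_j)$. For $0\le q\le1_{T_j}$, put
$$\Xi=\langle Y,q\rangle-\frac{\int q\psi}{I\alpha}\langle X^D,b\rangle .$$
We first show that
$$\mathbb P|\Xi|\le C'\theta^{-1/2}r^2.\tag{4.6}$$
By Lemma 4.5, the first moment of $\Xi$ under $\tilde{\mathbb N}_\cdot$ is $O(\Psi)$. The second moment formula and (4.3) then give
$$|\mathbb P\Xi|\le C'r^2,\qquad \mathbb P\Xi^2\le C'\theta^{-1}r^2,\qquad \mathbb PW\le C'\theta^{-1}r^2 .$$
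By the inequalities of Markov and Cauchy–Schwarz, $\mathbb P(|\Xi|;W>1/\theta)\le C'\theta^{-1/2}r^2$.

For the complementary event, put $\ell=\tilde{\mathbb N}_\cdot(1-e^{-\theta W})$. It satisfies $\ell=G^u(\theta1_{T_j}-2\ell^2)$. Integrating against $\theta1_T\psi$, and using $\ell\ge0$, gives $2\int\psi\ell^2\le\theta\int_{T_j}\psi$. Therefore
$$\mathbb P(W;W\le1/\theta)\le\frac2\theta\int_{T_j}\ell\le C'\theta^{-1/2}r^2 .$$
Since $\Xi^+\le W$ and $|\Xi|=2\Xi^+-\Xi$, (4.6) follows.

Now we re-root. By (3.1) and the symmetry of $\mathbf G^{A\cup\Gamma}$,
$$\int q(y)\,\tilde{\mathbb N}_y(Y(T);X^D\in\cdot\,)\,dy=\int_T\tilde{\mathbb N}_y(\langle Y,q\rangle;X^D\in\cdot\,)\,dy .$$
Apply (4.6) to each side. In variation norm, this gives
$$\int q\mathbf h=\frac{\int q\psi}{\int_T\psi}\int_T\mathbf h+O(\theta^{1/2}\alpha r^2).$$
By linearity the same holds for signed $q$.

Let $\lambda$ be the normalized restriction of $\int_T\mathbf h$ to $\{\nu(A)=0\}$. It remains to show that the discarded mass is $o(\alpha r^2)$.

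Put $p=\tilde{\mathbb N}_\cdot(X^D(A)>0)\le a+v$. Forbidding mass on $A$ changes $u$ to $u+p$. By the Palm formula, the discarded mass is at most
$$4\int_TG^u(ph)\le C'\theta^{-1}\alpha\int\Psi^2p .$$
Apply the Markov property and the Palm formula at the exit from $\{\rho<\rho_1\}$. They show that, in this region, $p$ is at most the $L^u$-harmonic extension of its values on $D\cap\{\rho=\rho_1\}$. On that surface $p\le C'\delta^4\le C'K_0^u$. So by Lemma 4.5(c),
$$p\le C'K_0^u\le C'\delta^4+\varepsilon\Psi\quad\text{on }\{\rho<\rho_1\}.$$
Elsewhere $p\le C'\delta^{-2}$ and $\Psi\le C'r^4\delta$. By (4.3), $\int\Psi^2p\le\varepsilon r^2$, which suffices. □

*Proof of Theorem 4.1.* Fix $x\in D$ and $j$. Let $\chi$ be a smooth cutoff that equals $1$ on $\{\rho\le jr\}$ and $0$ on $\{\rho\ge2jr\}$. Put $q_x=-L^w(\chi G(x,\cdot))$, so that $Gq_x=\chi G(x,\cdot)$. Gradient estimates give $|q_x|\le C'r^2(\delta/r)^3$.

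By (2.2), $\mathbf h=4G(\tilde{\mathbf a}*\mathbf h)$, where $\tilde{\mathbf a}=e^{\langle\nu,f\rangle}\mathbf a_{A\cup\Gamma}$ dominates $\mathbf a$ and has mass $a+v$. Hence
$$\mathbf h(x)=\int q_x\mathbf h+4G\big((1-\chi)\tilde{\mathbf a}*\mathbf h\big)(x).\tag{4.7}$$
The part of the first integral outside $T_{j'}$ has norm at most $C'h(0)/j'^3$, with $C'$ independent of $j'$. So Lemma 4.7 shows that this integral equals $(\int q_xh)\lambda+o(h(0))$.

Take total masses in (4.7). By (4.4), (4.2) and Lemma 2.2,
$$\liminf_{r\to0}\frac{\int q_xh}{h(0)}\ge\big(K_m-4G(aK_m)-Cj^{-1/10}K_m\big)(x)=\big(\kappa_m-Cj^{-1/10}K_m\big)(x).$$
Since $j$ is arbitrary, $\mathbf h(x)/h(0)\gtrsim\kappa_m(x)\lambda$ for every $x$. Insert this repeatedly into the last term of (4.7), using dominated convergence. We obtain
$$\mathbf h(x)/h(0)\gtrsim\sum_{n\ge0}(4G\,\mathbf a*)^n\kappa_m(x)*\lambda=\mathbf K_m(x)*\lambda .$$

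Now expand $\mathbf Q^{A\cup\Gamma,Z}$ in powers of $\mathbf a_{A\cup\Gamma}-\mathbf a$, and keep only the linear terms. This gives
$$\phi\,\mathbf Q^{A\cup\Gamma,Z}\ge\mathbf Q^{A,Z}[\mathbf h].$$
The theorem follows from (3.4), (3.3), Lemma 4.6 and (2.1), with $\phi_n$ a constant multiple of $\phi/h(0)$. □

## 5. The faces of $\mathcal S$

We will use an elementary fact. If two probability laws of (path, $\nu$) are within $\epsilon$ in $\|\cdot\|_*$, then their conditional laws given $\nu$ are within $2\epsilon$ on average, under either marginal.

Let $O$ be the great circle that bounds $\Pi$. Call a tuple $(e_1,\dots,e_n)$ of distinct extreme points *attainable* if it lies in the $\lambda_A$-essential range of
$$\nu\mapsto\big(e(\nu,\{z_0,z_l\})\big)_{1\le l\le n},$$
for some closed invariant $A$ with $\Pi\setminus A$ connected, and some distinct $z_0,\dots,z_n\in O\setminus A$. By Lemmas 3.1 and 3.2, almost every $\nu$ gives an attainable tuple.

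**Lemma 5.1.** *Let $(e_1,\dots,e_n)$ be attainable, $i\ne j$, and $\eta>0$. Then there is an attainable $(n+1)$-tuple whose entries are within $\eta$ of*
$$e_1,\ \dots,\ e_n,\ \ te_i+(1-t)e_j,$$
*for some $t\in[c_0,1-c_0]$, where $c_0=1/(1+4C_0)$.*

*Proof.* Write $\mathbf Q_l=\mathbf Q^{A,\{z_0,z_l\}}$, and let $d_l(\nu)>0$ be the density of its marginal. Choose a set $E$ of positive measure on which each $e(\nu,\{z_0,z_l\})$ is within $\eta/3$ of $e_l$, and each $d_l$ is within a factor $2$ of a constant $\bar d_l$.

Put $p_i=1/\bar d_i$ and $p_j=1/\bar d_j$, and let the other $p_l>0$ be very small. Let $\mathcal P$ be the set of measures $m=\sum m_l\delta_{z_l}$ with $p_l\le m_l\le C_0p_l$. For $m\in\mathcal P$ and $\nu\in E$, the conditional law of $\sum m_l\mathbf Q_l$ is within $2\eta/3$ of a mixture of the required kind.

Let $z'_l\to z_l$ for $l\le n$, and $z'_{n+1}\to z_0$, along $O$. By Lemma 3.3, uniformly in $m\in\mathcal P$,
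$$\frac{\mathbf Q^{A,\{z_0,z_l'\}}[\mathbf K_m]}{c(z_l,z_l')}\to m_l\mathbf Q_l\quad(l\le n),\qquad
\frac{\mathbf Q^{A,\{z_0,z'_{n+1}\}}[\mathbf K_m]}{c(z_0,z'_{n+1})}\to\sum_lm_l\mathbf Q_l.\tag{5.1}$$
Given $\epsilon>0$, fix the $z'_l$ so that the two sides of each limit are within $\epsilon$ after normalization.

Next choose arcs $\gamma$ in $\Pi\setminus A$ that wind at length near the points $z_l$, so that $\sigma\to\sum p_l\delta_{z_l}/\sum p_l$. Since $\Pi\setminus A$ is connected, we can keep their orbits inside one compact set that avoids $A$, $z_0$ and the $z'_l$. After scaling, the measures supplied by Theorem 4.1 have a limit point $m\in\mathcal P$.

By Lemma 3.3(a) and Theorem 4.1, we get one choice of $\Gamma$, $\phi$ and $\lambda$ that serves all $l\le n+1$. That is, after normalization, $\phi\,\mathbf Q^{A\cup\Gamma,\{z_0,z'_l\}}$ is within $3\epsilon$ of the product of $\lambda$ with the corresponding limit in (5.1).

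The weight $\phi$ does not affect conditional laws given the exit measure. On $E$, the marginal densities of the normalized limits are bounded below, independently of $\epsilon$. So for small $\epsilon$ there is a set of positive $\lambda_A*\lambda$-measure on which all $n+1$ conditional laws are within $\eta$ of their targets. Finally, $\lambda_A*\lambda\ll\lambda_{A\cup\Gamma}$, and $\Pi\setminus(A\cup\Gamma)$ is connected. □

**Lemma 5.2.** *After a rotation of coordinates, any given neighbourhood of an extreme point contains an attainable pair.*

*Proof.* Let $\mathcal R$ be the union of the essential ranges of $\nu\mapsto e(\nu,\{z\})$, over all $z\in\partial D$ and all $A=\partial D\setminus B(z,\epsilon)$ with $\epsilon<1$. We show that the closed convex hull of $\mathcal R$ is $\mathcal S$.

Let $Q\in\mathcal S$ correspond to $H$. The measure $M_j((X^D)_{r_j})\,\mathbb N$ has mass $r_j^2$, and its density on $\mathcal F_k$ is $H((X^k)_{r_j})$. By Fatou's lemma and (2.1), it tends to $Q$ as $j\to\infty$.

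The linear combinations of the functions $e^{-\langle\cdot,f\rangle}$, with $f\ge0$ continuous, form an algebra that is dense in $L^2$ of any finite measure. Their squares are thus dense in the positive cone of $L^1$. So it suffices to approximate measures of the form $\langle X^D,1\rangle\,p(X^D)\,\mathbb N$, where $p\ge0$ is such a combination.

Let $P_z$ be the Poisson kernel, normalized by $P_z(0)=1$, and put $u_f=\mathbb N_\cdot(1-e^{-\langle X^D,f\rangle})$. For a single exponential, the density on $\mathcal F_k$ is the average over $z\in\partial D$ of
$$e^{-\langle X^k,u_f\rangle}\big\langle X^k,\,P_z-4G^{u_f}(u_fP_z)\big\rangle.\tag{5.2}$$
For $A=\partial D\setminus B(z,\epsilon)$, the path marginal of $e^{-\langle\nu,f\rangle}\mathbf Q^{A,\{z\}}/K_z(0)$ has density
$$e^{-\langle X^k,u_A+q\rangle}\big\langle X^k,\,K_z-4G^{u_A+q}(qK_z)\big\rangle/K_z(0),\tag{5.3}$$
where $q=\mathbb N_\cdot(1-e^{-\langle X^D,f\rangle};X^D(A^c)=0)\le\sup f$.

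Let $\epsilon\to0$. Since $z$ is polar, $u_A\to0$ and $q\to u_f$. By the uniform boundary Harnack principle, $K_z/K_z(0)\to P_z$. By Lemma 2.2, the layer $\{\delta<\eta\}$ contributes only $O(\eta^2)$ to the normalized potential in (5.3). So (5.3) tends to (5.2) in $L^1(\mathbb N)$. The path marginal of $p\,\mathbf Q^{A,\{z\}}$ is a multiple of a mixture of elements of $\mathcal R$, and this proves the claim.

By Lemma 2.4(b), the given open neighbourhood meets $\mathcal R$, for some point $z_0$ and some $\epsilon$. Rotate so that $z_0\in O$, and take distinct $z_1,z_2\in O$ close to $z_0$. Lemma 3.3(b), with $Z=\emptyset$, shows that both $e(\nu,\{z_0,z_1\})$ and $e(\nu,\{z_0,z_2\})$ lie in the neighbourhood for a set of $\nu$ of positive measure. □

*Proof of Theorem 1.1.* We may assume that the neighbourhood is an open ball. Begin with the pair given by Lemma 5.2. List all pairs of indices as $(i_n,j_n)$, $n\ge2$, with $i_n<j_n\le n$.

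Suppose that an attainable $n$-tuple has been chosen. Let $\Delta_n$ be the simplex of probability vectors on $\{1,\dots,n\}$, and let $\iota_n:\Delta_n\to\mathcal S$ be the affine injection defined by the tuple. Choose $\eta_n\le\eta_{n-1}/2$ so small that

- Lemma 2.4(a) holds for $\iota_n(\Delta_n)$, with $\epsilon=1/n$ and $\eta=3\eta_n$;
- $|p-p'|_1\ge1/n$ implies $\|\iota_np-\iota_np'\|_*\ge5\eta_n$.

Apply Lemma 5.1 with $i_n$, $j_n$ and $\eta_n$. We obtain $\iota_{n+1}$ and an affine surjection $\pi_n:\Delta_{n+1}\to\Delta_n$, with $\|\iota_{n+1}-\iota_n\pi_n\|_*\le\eta_n$. The map $\pi_n$ fixes the first $n$ vertices. It sends the last vertex to a mixture of the vertices $i_n$ and $j_n$, with weights in $[c_0,1-c_0]$.

The inverse limit $\Delta$ of the $\Delta_n$ is a metrizable Choquet simplex. For each $i$, the sequence that eventually equals the $i$th vertex is an extreme point of $\Delta$. The projections of these points to $\Delta_n$ include all its vertices. With any two points, they also include a mixture of the two with weights in $[c_0,1-c_0]$. Their closure is therefore convex, and so equals $\Delta_n$. Hence $\Delta$ is the Poulsen simplex.

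For $p=(p_n)\in\Delta$, put $\iota p=\lim\iota_np_n$. This map is affine and continuous, and $\|\iota p-\iota_np_n\|_*\le2\eta_n$. If $\eta_2$ is small, its image lies in the given ball. If $p\ne p'$, then $|p_n-p'_n|_1$ is nondecreasing and eventually exceeds $1/n$. So $\iota$ is injective.

Finally, suppose $\iota p=\frac12(Q'+Q'')$ with $Q',Q''\in\mathcal S$. Then $Q'$ is within $1/n$ of $\iota_n(\Delta_n)$, and hence within $1/n+2\eta_n$ of $\iota(\Delta)$. Letting $n\to\infty$ gives $Q'\in\iota(\Delta)$. Thus $\iota(\Delta)$ is a face of $\mathcal S$. □

*Remark* 5.3. The face is compact, so Theorem 1.1 also holds for any coarser Hausdorff topology on $\mathcal S$, such as weak convergence of laws.

*Remark* 5.4. Each new wire has to pass around the earlier ones, and this needs a boundary of dimension at least two. The argument therefore leaves open the planar case that motivated [17]. We also make no claim that the extreme points are dense in the whole of $\mathcal S$.
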